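# Superspecial points on quaternionic Shimura varieties at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terakado, Xue and Yu counted the geometric and the $\mathbb F_p$-rational superspecial points on Shimura curves over $\mathbb Q$. We obtain both counts for every totally indefinite quaternion algebra $B$ over every totally real field $F$, at every prime $p$. We also prove the superspecial mass formula for the associated principally polarized moduli problems of type C, in every rank and at every prime. The prime may ramify in $F$, in $B$, or in both, and $p=2$ is allowed.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$. Let $F$ be a totally real field of degree $d$. Let $B$ be a totally indefinite quaternion $F$-algebra, possibly $M_2(F)$, with discriminant $\mathfrak d$ and a maximal order $O_B$. For a finite place $v$, let $q_v$ be the size of the residue field, $f_v$ its degree over the prime field, and $e_v=\operatorname{ord}_v(p)$. Thus $e_v=0$ if $v\nmid p$. We drop the subscript when $v$ is fixed.

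An *$O_B$-variety of rank $m$* is an abelian variety $A/k$ of dimension $2md$ with an $O_B$-action satisfying the *determinant condition*: every $b\in O_B$ has characteristic polynomial
$$N_{F/\mathbb Q}\big(T^2-\operatorname{Trd}(b)T+\operatorname{Nrd}(b)\big)^m$$
on $\operatorname{Lie}A$. Over $\mathbb C$, the objects of rank one are the points of a $d$-dimensional quaternionic Shimura variety.

Let $X^{\rm sp}$ be the set of isomorphism classes of superspecial $O_B$-varieties of rank one. As in [TXY26], let $X^{\rm sp}(\mathbb F_{p^j})$ be the subset of classes whose field of moduli is contained in $\mathbb F_{p^j}$.

### Previous results

* For $F=\mathbb Q$ and $m=1$, Terakado–Xue–Yu [TXY26, Theorem 6.1] compute $|X^{\rm sp}|$ and $|X^{\rm sp}(\mathbb F_p)|$ for all $p$. This extends work of Deuring, Eichler and Ribet [Ri].
* For general $F$ and $m$, Yu [Yu] computes the mass of the principally polarized superspecial locus when $p$ is unramified in $F$ and prime to $\mathfrak d$. A correction is given in [TXY23]. This extends the formula of Ekedahl and Hashimoto–Ibukiyama. For arbitrary $p$, [TXY23] determines when the locus is nonempty.
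* Xue–Yang [XY] classify the local structures in every rank, with and without polarizations. They allow $B$ to ramify above $p$, but require $e_v=1$ and $f_v$ odd for all $v\mid p$. They deduce existence criteria and count unpolarized objects when $m\ge2$.
* For $B=M_2(F)$ and $m=1$, the superspecial Dieudonné modules have also been studied at ramified primes; see [Ni] and its references.

### What is new

**Theorem A** extends both counts of [TXY26] from $\mathbb Q$ to all $F$, with no condition on $p$. **Theorem B** removes all conditions on $p$ from the mass formula of [Yu]. Both rest on a local classification (Propositions 2 and 8) that removes the hypothesis on $e_v$ and $f_v$ in [XY].

For $m\ge2$ we obtain masses, and hence exact point counts with level structure. Unweighted counts without level structure, and counts over $\mathbb F_p$, are obtained only for $m=1$.

## 2. Statements

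### Rank one

Fix $v$, with valuation ring $O$ and uniformizer $\pi$. Let $E^+=F_v\times F_v$, and let $E^-$ be the unramified quadratic field extension of $F_v$. For $\epsilon=\pm1$ and $n\ge0$, define the quaternion order
$$R_n^\epsilon=O_{E^\epsilon}\oplus O_{E^\epsilon}\,\mathbf j,\qquad \mathbf j^2=\pi^n,\quad \mathbf j\alpha=\bar\alpha\,\mathbf j .$$
Then $R_0^\pm=M_2(O)$, the order $R_n^+$ is Eichler of level $\pi^n$, and $R_1^-$ is the maximal order of the division algebra. Put
$$\nu_0^\epsilon=1,\qquad \nu_n^\epsilon=q^n+\epsilon q^{n-1}\quad(n\ge1).$$
Define a list $\mathcal R_v$, with repetitions, as follows.

| Case | Entries of $\mathcal R_v$ |
|---|---|
| $v\nmid\mathfrak d$ | $R_n^{\epsilon}$ with $\epsilon=(-1)^f$, for $0\le n\le e$ and $n\equiv e \pmod 2$ |
| $v\mid\mathfrak d$, $f$ even | $R_1^-$ |
| $v\mid\mathfrak d$, $f$ odd | $R_1^\epsilon$ with $\epsilon=(-1)^{e+1}$, and two copies of $R_n^-$ for each $2\le n\le e+1$ with $n\equiv e+1\pmod 2$ |

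Let $K$ run over the totally imaginary quadratic extensions of $F$. Write $h_K$ for the class number and $w_K=[O_K^\times:O_F^\times]$. Let $\chi=\chi_v(K)$ be $1,-1,0$ according as $v$ is split, inert or ramified in $K$. For integers $c\ge0$ define
$$\mu(c)=1+(q-\chi)\frac{q^c-1}{q-1},\qquad A_0^\epsilon(c)=\mu(c),\qquad A_1^\epsilon(c)=(1+\epsilon)\mu(c)-\epsilon(1-\chi).$$
For $n\ge2$ define
$$A_n^\epsilon(0)=\begin{cases}2&\chi=\epsilon,\\0&\chi\ne\epsilon,\end{cases}\qquad\quad A_n^\epsilon(c)=\frac{\nu_n^\epsilon}{\nu_{n-2}^\epsilon}\,A_{n-2}^\epsilon(c-1)\quad(c\ge1).$$

For $i\in\{0,1\}$ put
$$\mathcal W_i(K)=\{\gamma\in K\setminus F:\ \gamma^2O_K=p^iO_K\}/O_F^\times .$$
For $\gamma\in\mathcal W_i(K)$, let $c_v(\gamma)$ be the exponent of $v$ in the conductor of the order $O_F[\gamma,\gamma^2/p^i]$.

There are only finitely many pairs $(K,\gamma)$. Indeed, $N_{K/F}\gamma\in p^iO_F^\times$ has finitely many values modulo squares of units, and the norm bounds all conjugates of the trace. Finally, put $M_F=2^{1-d}h_F|\zeta_F(-1)|$.

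Two $O_B$-varieties lie in the same *genus* if their $\ell$-divisible groups are $O_B$-linearly isomorphic for every prime $\ell$.

**Theorem A.** *Let $F$, $B$ and $p$ be arbitrary.*

1. *The genera in $X^{\rm sp}$ are in bijection with $\prod_v\mathcal R_v$. The entry at $v$ is the completion of $\operatorname{End}_{O_B}(A)$.*

2. *We have $X^{\rm sp}=X^{\rm sp}(\mathbb F_{p^2})$, and*
$$|X^{\rm sp}|=M_F\prod_v\sum_{R_n^\epsilon\in\mathcal R_v}\nu_n^\epsilon+\sum_K\frac{h_K}{2w_K}\sum_{\gamma\in\mathcal W_0(K)}\prod_v\sum_{R_n^\epsilon\in\mathcal R_v}A_n^\epsilon(c_v(\gamma)).$$
*Keeping one entry of each list gives the size of the corresponding genus.*

3. *Let $\delta_p=1$ if $pO_F$ is the square of a principal ideal, and $\delta_p=0$ otherwise. For every odd $j$,*
$$|X^{\rm sp}(\mathbb F_{p^j})|=\delta_pM_F\prod_{v\mid\mathfrak d}(q_v-1)+\sum_K\frac{h_K}{2w_K}\prod_{v\mid\mathfrak d}\big(1-\chi_v(K)\big)\sum_{\gamma\in\mathcal W_1(K)}\prod_{v\nmid\mathfrak d}\mu(c_v(\gamma)).$$

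The first term in (3) has no counterpart over $\mathbb Q$. All terms in (3) are nonnegative, which gives the following criterion.

**Corollary.** *The set $X^{\rm sp}(\mathbb F_p)$ is nonempty if and only if $p$ generates the square of a principal ideal, either in $F$ or in some totally imaginary quadratic extension of $F$ that embeds in $B$.*

**The case $F=\mathbb Q$.** Here Theorem A gives the counts of [TXY26, Theorem 6.1]. When $p\mid\mathfrak d$, their genera $\Sigma_1,\Sigma_2,\Sigma_3$ correspond to $R_2^-,R_2^-,R_1^+$. Our count of a single genus does not use the determinant condition, so its proof also covers their $\Sigma_4$ and $\Sigma_5$.

One misprint there should be corrected. The leading coefficient for $\Sigma_1$ and $\Sigma_2$ is $p(p-1)/12$, rather than $(p-1)/12$. For discriminant $6$ and $p=3$, the printed formula gives $2/3$, and the correct value is $1$.

**Examples.**

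* Let $F=\mathbb Q(\sqrt5)$, $p=5$ and $\mathfrak d=(2\sqrt5)$. Only $K=\mathbb Q(\zeta_5)$ contributes. We get $|X^{\rm sp}|=\frac{3\cdot204}{60}+\frac45=11$ and $|X^{\rm sp}(\mathbb F_5)|=\frac{12}{60}+\frac45=1$.
* Let $F=\mathbb Q(\sqrt2)$, $p=2$ and $B=M_2(F)$. The fields are $\mathbb Q(\zeta_8)$ and $F(\zeta_3)$. We get $|X^{\rm sp}|=\frac18+\frac78+1=2$ and $|X^{\rm sp}(\mathbb F_2)|=\frac1{24}+\frac{13}8+\frac13=2$.

### Arbitrary rank

Let $*$ be a positive involution of $B$ preserving $O_B$. Write $b^*=\beta\bar b\beta^{-1}$ with $\bar\beta=-\beta$. Let $\Lambda_m$ be the set of isomorphism classes of superspecial $O_B$-varieties of rank $m$ with a principal polarization whose Rosati involution induces $*$.

Fix $v$. Put $\eta=\operatorname{ord}_v\mathfrak d\in\{0,1\}$, and let $s\in\{0,1\}$ be the parity of $f$. Set
$$\Gamma=2^{-\eta}\mathbb Z,\qquad \kappa=(\eta+se)/2 .$$
Put $\xi=1/4$ if $v\mid\mathfrak d$ and $\beta$ has odd valuation in $B_v$. Otherwise put $\xi=0$. Define the finite set
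$$T_v=\{(r,r')\in\mathbb R^2:\ r+\xi\in\Gamma,\ \ r'+\xi-\tfrac e2\in\Gamma,\ \ |r-r'|\le\tfrac e2\}\big/\,\mathbb Z(1,1).$$
It carries two commuting involutions, $t\mapsto -t$ and
$$\phi(r,r')=\begin{cases}(r+\kappa,\ r'+\kappa)&s=0,\\ (r'+\kappa,\ r+\kappa)&s=1.\end{cases}$$

A *type* is a $\phi$-invariant multiset $a=\{(r_i,r_i')\}$ of $2m$ elements of $T_v$. It is *balanced* if
$$\sum_{i=1}^{2m}\Big(\lfloor r_i+\xi\rfloor-\lfloor r_i'+\xi-\tfrac e2\rfloor\Big)=me.\tag{1}$$
It is *symplectic* if it has representatives with $(r_{i+m},r'_{i+m})=-(r_i,r_i')$ for $1\le i\le m$. Using such representatives, put
$$n(a)=\sum_{1\le i\le j\le 2m}\big\lceil\max(r_i+r_j,\ r_i'+r_j')\big\rceil .$$
This is independent of the choice.

Write $(u)_b=\prod_{i=1}^b(1-u^{-i})$. Let $g(a)$ be the product of the following factors over the orbits of $\langle-1,\phi\rangle$ on $T_v$. Here $t$ is a point of the orbit and $b$ is its multiplicity in $a$.

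| Orbit | Factor | Associated group |
|---|---|---|
| $t=-t=\phi t$ | $(q^2)_{b/2}$ | $\mathrm{Sp}_b(\mathbb F_q)$ |
| $t=-t\ne\phi t$ | $(q^4)_{b/2}$ | $\mathrm{Sp}_b(\mathbb F_{q^2})$ |
| $t=\phi t\ne-t$ | $(q)_b$ | $\mathrm{GL}_b(\mathbb F_q)$ |
| $\phi t=-t\ne t$ | $(-q)_b$ | $\mathrm U_b(\mathbb F_q)$ |
| four points | $(q^2)_b$ | $\mathrm{GL}_b(\mathbb F_{q^2})$ |

**Theorem B.** *For all $F$, $B$, $*$, $m$ and $p$,*
$$\sum_{\underline A\in\Lambda_m}\frac1{|\operatorname{Aut}\underline A|}=\frac1{2^{md}}\prod_{i=1}^m|\zeta_F(1-2i)|\prod_{v\mid p\mathfrak d}\lambda_v,\qquad \lambda_v=(q_v^2)_m\sum_a\frac{q_v^{\,n(a)}}{g(a)},$$
*where $a$ runs over the balanced symplectic types at $v$. The terms of the expanded product are the masses of the individual polarized genera.*

For $N\ge3$ prime to $p$, automorphisms act freely on full level-$N$ structures. There is at most one type at each $v\nmid p$, so all objects have the same number of level structures. Multiplying the mass by that number gives the exact number of superspecial points of level $N$.

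**Example.** Suppose $v\mid\mathfrak d$, $e=1$, $f$ is odd and $\xi=1/4$. The orbits are $\pm(\frac14,-\frac14)$, $\pm(\frac14,\frac34)$ and $\pm(\frac14,\frac14)$. All multiplicities $b_1+b_2+b_3=m$ are allowed, and $n(a)=m(m+1)-b_3(b_3+1)/2$. Hence
$$\lambda_v=\prod_{i=1}^m(q^{2i}-1)\sum_{b_1+b_2+b_3=m}\frac{q^{-b_3(b_3+1)/2}}{(-q)_{b_1}(-q)_{b_2}(q)_{b_3}} .$$
For $m=1$ this equals $2q(q-1)+(q+1)$, in agreement with Theorem A.

## 3. Bilattices and pairs of valuations

### 3.1. The global dictionary

We use Ribet's description by bimodules [Ri]; see also [XY]. Choose a supersingular elliptic curve $C/\mathbb F_p$ whose Frobenius $\Pi$ satisfies $\Pi^2=-p$. Put $O_D=\operatorname{End}(C_k)$ and $D=O_D\otimes\mathbb Q$.

For $g\ge2$, every superspecial variety of dimension $g$ is isomorphic to $C_k^g$ (Deligne–Ogus–Shioda). Every right $O_D$-lattice of rank $g$ is free (Eichler). Hence
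$$A\longmapsto L=\operatorname{Hom}(C_k,A)$$
is an equivalence from superspecial varieties of dimension $2md$ with $O_B$-action to $(O_B,O_D)$-bilattices of $O_F$-rank $8m$. It has the following properties.

* Genera correspond to classes of everywhere locally isomorphic bilattices.
* We have $\operatorname{Lie}A=(L/L\Pi)\otimes_{\mathbb F_{p^2}}\operatorname{Lie}C_k$.
* The relative Frobenius identifies $L(A)$ with $L(A^{(p)})\Pi$, as one sees on $C^g$. Since $L\Pi^2=pL\cong L$, Frobenius twist acts on isomorphism classes as the involution $L\mapsto L\Pi$.
* Principal polarizations inducing $*$ correspond to perfect positive definite hermitian forms $h:L\times L\to O_D$ with $h(bz,z')=h(z,b^*z')$. See [IKO, Proposition 2.8] and [XY, §1].

Write $B\otimes_{\mathbb Q}D^{\rm op}\cong M_2(\mathcal D)$, where $\mathcal D$ is a totally definite quaternion $F$-algebra. The bimodule $V=L\otimes\mathbb Q$ depends only on $m$, and $\operatorname{End}V\cong M_m(\mathcal D)$.

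### 3.2. Local reduction

Fix a finite place $v$ above a prime $\ell$. In the rest of this section, $L$ and $V$ denote completions at $v$. Put $E=E^-$, with conjugation $\sigma$. Write
$$O_{B,v}=O_E\oplus O_E\varpi,\quad\varpi^2=\pi^\eta,\qquad\quad O_D\otimes\mathbb Z_\ell=\mathbb Z_{\ell^2}\oplus\mathbb Z_{\ell^2}\Pi,\quad\Pi^2=-p,$$
where $\varpi$ and $\Pi$ induce conjugation on the quadratic subrings. This is also possible when $\ell\neq p$. The local $\Pi$ generates the same two-sided ideal as the global one, so we use the same letter.

Fix an embedding $\mathbb Z_{\ell^2}\subset O_E$. The automorphism $\sigma$ is nontrivial on $\mathbb Z_{\ell^2}$ exactly when $s=1$. Put
$$W=\{z\in V: z\alpha=\alpha z\text{ for all }\alpha\in\mathbb Z_{\ell^2}\},\qquad \theta(z)=\varpi z\Pi^s .$$
Then $V=W\oplus W\Pi$ and $\dim_EW=2m$. The map $\theta$ is a $\sigma$-semilinear automorphism of $W$, and
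$$\theta^2=\tau:=\pi^\eta(-p)^s,\qquad\operatorname{ord}\tau=2\kappa.$$
The functor $V\mapsto(W,\theta)$ is an equivalence. Its inverse forms $W\oplus W\Pi$ and sets $\varpi z=\theta(z)\Pi^{-s}$.

A *valuation* on $W$ is a function $x:W\to\mathbb R\cup\{\infty\}$, finite away from $0$, such that
$$x(\alpha z)=\operatorname{ord}\alpha+x(z),\qquad x(z+z')\ge\min(x(z),x(z')).$$

For a bilattice $L$ put $W_{ij}=W\cap\varpi^iL\Pi^j$. Let $x_j$ be the $\Gamma$-valued valuation with balls
$$\{x_j\ge n+i\eta/2\}=\pi^nW_{ij}\qquad(n,i\in\mathbb Z).$$
Set $x=x_0-\xi$ and $y=x_1+e/2-\xi$. The shift by $\xi$ matters only for polarizations, and in their absence we take $\xi=0$.

**Lemma 1.** *The map $L\mapsto(x,y)$ is a bijection from bilattices in $V$ to pairs of valuations on $W$ such that, for all $z\ne0$, the point $(x(z),y(z))$ represents an element of $T_v$ and*
$$(x(\theta z),y(\theta z))=\phi(x(z),y(z))\quad\text{in }\mathbb R^2.\tag{2}$$

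*Proof.* The idempotents of $O_E\otimes\mathbb Z_{\ell^2}=O_E\times O_E$ give $L=W_{00}\oplus W_{01}\Pi^{-1}$. The lattices $W_{ij}$ decrease in both indices and satisfy
$$W_{i+2,j}=\pi^\eta W_{ij},\qquad W_{i,j+2}=pW_{ij},\qquad\theta W_{ij}=W_{i+1,j+s}.$$
Conversely, given such a family, put $L_{ij}=W_{ij}\oplus W_{i,j+1}\Pi^{-1}$. Then $L_{ij}\Pi=L_{i,j+1}$ and $\varpi L_{ij}=L_{i+1,j}$. So $L_{00}$ is a bilattice giving rise to the family.

The two chains $W_{\bullet0}$ and $W_{\bullet1}$ are equivalent to the two $\Gamma$-valued valuations $x_0$ and $x_1$. The inclusions $pW_{i0}\subset W_{i1}\subset W_{i0}$ say that $x_0-e\le x_1\le x_0$, that is, $|x-y|\le e/2$. The condition on $\theta$ says that $x_{j+s}(\theta z)=x_j(z)+\eta/2$. Since $x_2=x_0-e$, this is (2). ∎

By Goldman–Iwahori [GI], any two valuations have a common *splitting basis* $(z_i)$. This means that $x(\sum\alpha_iz_i)=\min_i x(\alpha_iz_i)$, and likewise for $y$. The *type of $L$* is the multiset of the points $(x(z_i),y(z_i))\in T_v$.

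The multiplicity of $t=(r,r')$ is the $\mathbb F_{q^2}$-dimension of
$$\operatorname{gr}_t=\frac{\{x\ge r,\ y\ge r'\}}{\{x>r,\ y\ge r'\}+\{x\ge r,\ y>r'\}} .$$
So the type does not depend on the basis. It is $\phi$-invariant by (2), and it determines $(W,x,y)$ up to isomorphism.

We use the following standard consequence of Lang's theorem and Hensel's lemma.

**(L)** *If $\mathcal G$ is a smooth affine $O$-group scheme with connected special fibre, then $H^1(\langle\sigma\rangle,\mathcal G(O_E))=1$.*

In particular, (L) applies to the unit group of any $O$-order.

**Proposition 2.** *Isomorphism classes of local bilattices of $O$-rank $8m$ correspond bijectively to types.*

*Proof.* For existence, it suffices to realize each $\phi$-orbit and take direct sums.

For an orbit $\{t,\phi t\}$ of size two, take a splitting basis $z,z'$ with values $t,\phi t$, and set $\theta z=z'$ and $\theta z'=\tau z$.

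If $\phi t=t$ in $T_v$, then $\kappa\in\mathbb Z$ and $\phi t=t+(\kappa,\kappa)$ in $\mathbb R^2$. Since $\operatorname{ord}\tau$ is even, $\tau=u\sigma(u)$ for some $u\in E$. Take a line spanned by a vector $z$ of value $t$, and set $\theta z=uz$.

For uniqueness, suppose that $\theta$ and $\theta'$ both satisfy (2) on $(W,x,y)$ and have square $\tau$. Let $\mathcal A$ be the $O_E$-order of endomorphisms of $W$ that decrease neither $x$ nor $y$. Conjugation by $\theta$ defines a semilinear action of $\sigma$ on $\mathcal A$. By unramified descent, $\mathcal A=\operatorname{End}(L)\otimes_OO_E$.

The element $u=\theta'\theta^{-1}\in\mathcal A^\times$ satisfies $u\sigma(u)=1$. By (L), $u=g\sigma(g)^{-1}$ for some $g\in\mathcal A^\times$. Hence $\theta'=g\theta g^{-1}$. ∎

**Lemma 3.** *The determinant condition holds if and only if the type is balanced at every $v$.*

*Proof.* For $v\nmid p$, condition (1) is automatic. For $v\mid p$, view the residue field $k_v'$ of $E$ as a subring of $O_E/p$.

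Each embedding $k'_v\to k$ occurs in exactly one simple $O_B\otimes k$-module, with multiplicity one. So the multiplicities of these embeddings in $\operatorname{Lie}A$ determine its composition factors, and hence all characteristic polynomials. Conversely, the characteristic polynomial of a generator of $k_v'$ determines these multiplicities. The determinant condition therefore says that each embedding of $k'_v$ occurs $me_v$ times.

The module $L/L\Pi$ over $k'_v\otimes\mathbb F_{p^2}=k'_v\times k'_v$ has components $W_{00}/W_{01}$ and $W_{01}/pW_{00}$. Their lengths add up to $2me$, and they are the multiplicities in question. In a splitting basis, the length of $W_{00}/W_{01}$ is the left side of (1). ∎

## 4. The genera in rank one

In §§4–5 we take $m=1$ and $\xi=0$.

Let $L$ have type $\{t_1,t_2\}$, with $t_i=(r_i,r_i')$. In the basis constructed in Proposition 2, $\mathcal A$ is an Eichler order containing the diagonal matrices. Its level is $\pi^n$, where
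$$n=\lceil\max(r_1-r_2,\ r_1'-r_2')\rceil+\lceil\max(r_2-r_1,\ r_2'-r_1')\rceil.\tag{3}$$

The $\sigma$-invariant diagonal matrices form $O_{E^\epsilon}$, where $\epsilon=+1$ if $\phi$ fixes $t_1$ and $t_2$, and $\epsilon=-1$ otherwise. The invariant antidiagonal matrices form a module $O_{E^\epsilon}\mathbf j$ with $\mathbf j^2\in\pi^nO^\times$. Every unit of $O$ is a norm from $O_{E^\epsilon}$, so
$$\operatorname{End}L\cong R_n^\epsilon .$$

We now list the balanced types. For $t=(r,r')$ write $\delta=r'-r$. When $\eta=1$, call $\{(0,0),(\frac12,\frac12)\}$ the *diagonal type*.

**Case $\eta=0$.** The points of $T_v$ are the $(0,\delta)$ with $\delta\in\frac e2+\mathbb Z$ and $|\delta|\le\frac e2$. The involution $\phi$ sends $\delta$ to $(-1)^s\delta$. Each point contributes $\frac e2-\delta$ to (1). So the balanced types are $\{(0,\frac n2),(0,-\frac n2)\}$ with $0\le n\le e$ and $n\equiv e\pmod 2$. The order is $R_n^\epsilon$ with $\epsilon=(-1)^f$.

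**Case $\eta=1$, $s=0$.** Here $\phi$ is translation by $(\frac12,\frac12)$, so every type has the form $\{t,\phi t\}$. The sum in (1) is $e-2\delta$. Only the diagonal type is balanced, and its order is $R_1^-$.

**Case $\eta=1$, $s=1$.** Here $\kappa=(e+1)/2$. The involution $\phi$ has fixed points only when $e$ is odd. They are $(0,0)$ and $(\frac12,\frac12)$, and they contribute $(e+1)/2$ and $(e-1)/2$ to (1). So the only balanced type made of fixed points is the diagonal type, with order $R_1^+$.

For an orbit $\{t,\phi t\}$ of size two, the sum in (1) is
$$e+2\operatorname{frac}(r'-\tfrac e2)-2\operatorname{frac}(r).$$
The orbit is therefore balanced exactly when $\delta\in\frac e2+\mathbb Z$. In that case (3) gives
$$n=\lceil|\delta|-\kappa\rceil+\lceil|\delta|+\kappa\rceil=2|\delta|+1 .$$
The value $\delta=0$ occurs when $e$ is even, and gives the diagonal type with order $R_1^-$. Each allowed $\delta>0$ gives two orbits, represented by $(0,\delta)$ and $(\frac12,\frac12+\delta)$. Both have order $R_{2\delta+1}^-$.

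This is the list $\mathcal R_v$. Every choice of local types is realized by modifying a global bilattice at finitely many places. **This proves Theorem A(1).**

We also record the action of Frobenius. Replacing $L$ by $L\Pi$ replaces $x_j$ by $x_{j+1}$, so it acts by
$$(x,y)\longmapsto(y-\tfrac e2,\ x-\tfrac e2).\tag{4}$$
If $\eta=s=1$, this translates types by $(\frac12,\frac12)$. It thus exchanges the two orbits belonging to each $\delta>0$. Consequently, for balanced $L$:

* **(F1)** If $\eta=1$, then $L\Pi\cong L$ if and only if $L$ has the diagonal type.
* **(F2)** If $e$ is even, then $L\Pi=\pi^{e/2}L$ if and only if $x=y$. Exactly one balanced type has this property, and its order is $R_\eta^-$.

## 5. Counting in rank one

### 5.1. Local counts

In this subsection $K$ is a quadratic étale $F_v$-algebra. Its orders are $S_c=O+\pi^cO_K$. For $c\ge1$ we have $[O_K^\times:S_c^\times]=q^{c-1}(q-\chi)$, and so
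$$\sum_{S\supset S_c}[O_K^\times:S^\times]=\mu(c).\tag{5}$$

Consider pairs $(L,\rho)$, where $L$ is a local bilattice and $\rho:K\hookrightarrow\operatorname{End}(L)\otimes\mathbb Q$. Give the isomorphism class of $(L,\rho)$ the *weight* $[O_K^\times:S^\times]$, where $S=\rho^{-1}(\operatorname{End}L)$.

The next lemma can also be extracted from the embedding numbers of Hijikata and Brzezinski. We give a direct proof.

**Lemma 4.** *Fix $L$ with $R=\operatorname{End}L\cong R_n^\epsilon$, and suppose $O[\gamma]=S_c$. The classes $(L,\rho)$ with $\rho(\gamma)\in R$ have total weight $A_n^\epsilon(c)$.*

*Proof.* For $n\le1$ we use Eichler's local optimal embedding numbers [Vo, Ch. 30]. For $R_0^\pm$ the number is $1$ for every order $S$. For $R_1^\epsilon$ it is $1+\epsilon\chi$ if $S=O_K$, and $1+\epsilon$ otherwise. Now apply (5).

Let $n\ge2$, and realize $R_n^\epsilon$ as $O_{E^\epsilon}+\pi R_{n-2}^\epsilon$.

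*Suppose $c=0$.* Write $\rho(\gamma)=\alpha+\alpha'\mathbf j\in R$. If $\alpha$ were scalar modulo $\pi$, then $\rho(\gamma)\in O+\pi R_{n-2}^\epsilon$, contradicting $c=0$. So the characteristic polynomial of $\gamma$, which is congruent to that of $\alpha$, is separable modulo $\pi$. This forces $K\cong E^\epsilon$.

Assume this, and let $\alpha_0\in O_{E^\epsilon}$ be the root of that polynomial with $\alpha_0\equiv\alpha\pmod\pi$. The element $u=\rho(\gamma)-\bar\alpha_0$ is a unit of $R$, and $\rho(\gamma)u=u\alpha_0$. The two roots are not conjugate under $R^\times$, because they differ in the commutative ring $R/\operatorname{rad}R$. So there are exactly two classes, each of weight one.

*Suppose $c\ge1$.* If $K$ does not embed in $\mathcal D_v$, the totals for $n$ and $n-2$ both vanish. Otherwise fix an embedding. By Skolem–Noether, the total weight is
$$\frac{\operatorname{vol}O_K^\times}{\operatorname{vol}R^\times}\int_{K^\times\backslash\mathcal D_v^\times}\mathbf 1_R(g^{-1}\gamma g)\,dg .$$
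Write $\gamma=b+\pi\gamma'$ with $b\in O$ and $O[\gamma']=S_{c-1}$. We claim that
$$g^{-1}\gamma g\in R_n^\epsilon\iff g^{-1}\gamma'g\in R_{n-2}^\epsilon .$$
The implication from right to left is clear. For the converse, write $g^{-1}\gamma'g=\alpha+\alpha'\mathbf j/\pi$ with $\alpha\in E^\epsilon$ and $\alpha'\in O_{E^\epsilon}$. Both $\operatorname{Tr}\alpha=\operatorname{Tr}\gamma'$ and $N\alpha=N\gamma'+\pi^{n-2}N\alpha'$ are integral. So $\alpha$ is integral, which proves the claim.

Finally, the index $[(R_{n-2}^\epsilon)^\times:(R_n^\epsilon)^\times]$ is $q(q+\epsilon)$ for $n=2$, and $q^2$ for $n>2$. In both cases it equals $\nu_n^\epsilon/\nu_{n-2}^\epsilon$. This gives the recursion defining $A_n^\epsilon$. ∎

For Frobenius, summing over all genera gives an answer of the same form for all $e$ and $f$.

**Lemma 5.** *Let $\gamma\in K\setminus F_v$ satisfy $\gamma^2/p\in O_K^\times$, and write $O[\gamma,\gamma^2/p]=S_c$. Consider the classes $(L,\rho)$ with $L$ balanced and $\rho(\gamma)L=L\Pi$. Their total weight is $\mu(c)$ if $\eta=0$, and $1-\chi$ if $\eta=1$.*

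*Proof.* *Suppose $\eta=0$.* Then $W_{ij}=W_j$ is independent of $i$, and the condition says that $W_j=\gamma^jW_0$ for all $j$. It forces $\gamma\in S$ and $\gamma^2/p\in S$. By (5), it suffices to show that each order $S\supset S_c$ arises from exactly one class.

Put $\theta'=\gamma^{-s}\theta$. A pair with order $S$ amounts to the following data:

* a lattice $W_0$ in a free $K\otimes E$-module of rank one, whose multiplier ring in $K$ is $S$;
* a $K$-linear, $\sigma$-semilinear automorphism $\theta'$ of $W_0$ with $\theta'^2=(-p/\gamma^2)^s\in S^\times$.

Such data are automatically balanced, since $W_0/\gamma W_0$ has length $e$.

The multiplier ring of $W_0$ in $K\otimes E$ is $\sigma$-stable, so it equals $S\otimes O_E$. A rank-one lattice over a quadratic order over a discrete valuation ring is free over its multiplier ring. We may therefore take $W_0=S\otimes O_E$ and $\theta'=u\sigma$, where $u$ is a unit with $u\sigma(u)=(-p/\gamma^2)^s$.

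Such a $u$ exists. Indeed, the norm of the étale extension $S\otimes O_E$ of $S$ is surjective on units, by the finite field case and Hensel's lemma. By (L), $u$ is unique up to a change of generator of $W_0$. So there is exactly one class.

*Suppose $\eta=1$.* By (F1), $L$ has the diagonal type, and $L\Pi=gL$ for some $g\in\mathcal D_v^\times$. This element normalizes $R=\operatorname{End}L=R_1^\pm$, and $g^2\in pR^\times$. The normalizer of $R$ is $\mathbf j^{\mathbb Z}R^\times$. So the condition on $\rho$ is $\rho(\gamma)\in\mathbf j^eR^\times$.

If $R=R_1^-$, this holds for every $\rho$, and the total weight is $1-\chi$.

If $R=R_1^+$, then $e$ is odd. Hence $K$ is ramified, with uniformizer $\gamma_1=\gamma/\pi^{(e-1)/2}$. The condition becomes $\rho(\gamma_1)\in\mathbf jR^\times$. This is equivalent to $\rho(O_K)\subset R$, because a topologically nilpotent element of $R$ lies in $\mathbf jR$, and $N\gamma_1$ has valuation one. The total weight is therefore $1=1-\chi$. ∎

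### 5.2. Proof of Theorem A(2) and (3)

We follow Eichler's method. For $i\in\{0,1\}$, let $N_i$ be the number of classes of everywhere balanced global bilattices with $L\cong L\Pi^i$. By §3.1, $|X^{\rm sp}(\mathbb F_{p^j})|=N_i$ whenever $j\equiv i\pmod 2$.

Put $w(L)=[\operatorname{Aut}L:O_F^\times]$, which is finite because $\mathcal D$ is totally definite. Then
$$N_i=\sum_{[L]}\frac{\#\{g\in\mathcal D^\times/O_F^\times:\ gL=L\Pi^i\}}{w(L)}.\tag{6}$$

**Central elements.** A genus with endomorphism order $R$ is the set $\mathcal D^\times\backslash\widehat{\mathcal D}^\times/\widehat R^\times$. If its local orders are $R_{n_v}^{\epsilon_v}$, Eichler's mass formula [Vo, Main Theorem 26.1.5] gives
$$\sum_{[L]\text{ in the genus}}\frac1{w(L)}=M_F\prod_v\nu_{n_v}^{\epsilon_v}.$$
For $i=0$ the only central class is $g=1$. Summing over the genera gives the first term of (2).

For $i=1$, a central $g$ must satisfy $g^2O_F=pO_F$. There are $\delta_p$ such classes. If there is one, then all $e_v$ are even, and by (F2) the equation $gL=L\Pi$ selects exactly one genus. Its mass is $M_F\prod_{v\mid\mathfrak d}(q_v-1)$. This is the first term of (3).

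**Noncentral elements.** If $gL=L\Pi^i$, then $g^2L=p^iL$, so $g^2/p^i$ is a unit. Each noncentral class $g$ therefore equals $\rho(\gamma)$ for exactly two triples $(K,\gamma,\rho)$, with $\gamma\in\mathcal W_i(K)$ and $\rho:K\hookrightarrow\mathcal D$.

The stabilizer of $\rho$ in $\operatorname{Aut}(L)/O_F^\times$ is $S^\times/O_F^\times$, where $S=\rho^{-1}(\operatorname{End}L)$. So the noncentral part of (6) is
$$\frac12\sum_K\sum_{\gamma\in\mathcal W_i(K)}\ \sum_{[(L,\rho)]:\ \rho(\gamma)L=L\Pi^i}\frac1{[S^\times:O_F^\times]} .\tag{7}$$

Fix $K$ and $\gamma$. If $K$ does not embed in $\mathcal D$, it fails to embed at some finite place. Then the inner sum and one local total weight both vanish.

Otherwise fix $K\subset\mathcal D$. By Skolem–Noether, global classes of pairs are $K^\times$-orbits of bilattices in $V$, and local classes are $K_v^\times$-orbits. A family of local classes is one $\widehat K^\times$-orbit. It contains $h(S)=|\widehat K^\times/K^\times\widehat S^\times|$ global classes, and
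$$\frac{h(S)}{[S^\times:O_F^\times]}=\frac{h_K}{w_K}\prod_v[O_{K_v}^\times:S_v^\times].$$
The inner sum in (7) is thus $h_K/w_K$ times the product of the local total weights. Lemma 4 evaluates these for $i=0$, one genus at a time. Lemma 5 evaluates them for $i=1$. This proves Theorem A. ∎

## 6. Polarizations and the proof of Theorem B

We return to arbitrary $m$, with $\xi$ as in §2. Until the final step we work at one place $v$.

For a symplectic form $\omega$ on $W$, the dual of a valuation $x$ is
$$x^\vee(z)=\inf_{z'\ne0}\big(\operatorname{ord}\omega(z,z')-x(z')\big).$$

**Lemma 6.** *Nondegenerate hermitian forms $h$ on $V$ compatible with $*$ correspond to $E$-bilinear symplectic forms $\omega$ on $W$ satisfying*
$$\omega(\theta z,\theta z')=\tau\,\sigma(\omega(z,z')).\tag{8}$$
*The correspondence can be normalized so that $h$ is perfect on $L$ if and only if $x^\vee=x$ and $y^\vee=y$.*

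*Proof.* The form $\operatorname{Trd}h(z,\beta z')$ is alternating, and it induces the canonical involutions on $B_v$ and $D_\ell$. Define $\omega:V\times V\to E$ by
$$\operatorname{Tr}_{E/\mathbb Q_\ell}(\alpha\,\omega(z,z'))=\operatorname{Trd}h(\alpha z,\ \beta\varpi z'\Pi)\qquad(\alpha\in E).$$
Since $\bar\varpi=-\varpi$ and $\bar\Pi=-\Pi$, the form $\operatorname{Tr}\omega$ is alternating. For it, $E$ and $\mathbb Z_{\ell^2}$ act by self-adjoint operators, while $\varpi$ and $\Pi$ are skew-adjoint.

It follows that $\omega$ is $E$-bilinear and alternating, that $W\perp W\Pi$, and that
$$\omega(z\Pi,z'\Pi)=p\,\omega(z,z'),\qquad\omega(\varpi z,\varpi z')=-\pi^\eta\sigma(\omega(z,z')).$$
So (8) holds up to the sign $(-1)^{s+1}$. If $s=0$, we remove the sign by multiplying $\omega$ by a fixed unit $u$ with $\sigma(u)=-u$. All these steps are reversible.

Let $L^h$ and $L^\omega$ be the duals of $L$ for the two forms. The inverse different of $O_D\otimes\mathbb Z_\ell$ is generated by $\Pi^{-1}$. Also $\beta\in F_v^\times\varpi^{4\xi}O_{B,v}^\times$, because $\beta$ normalizes $O_{B,v}$. Hence $L^\omega$ is a multiple of $\varpi^{4\xi-1}L^h$ by a scalar in $F_v^\times$ independent of $L$. Rescale $\omega$ to make this scalar $1$.

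Now $L^h=L$ is equivalent to $W_{ij}^\omega=W_{4\xi-1-i,\,-j}$ for all $i,j$. If $\eta=1$, then $\{x_j^\vee\ge i/2\}=W_{-1-i,\,j}^\omega$. If $\eta=0$, then $x_j^\vee$ is the valuation of the dual lattice. In both cases the condition becomes $x_j^\vee=x_{-j}-2\xi$ for all $j$. Since $x_{-1}=x_1+e$, this says exactly that $x^\vee=x$ and $y^\vee=y$. ∎

**Lemma 7.** *Two self-dual valuations $x,y$ as above have a common splitting basis that is symplectic.*

*Proof.* The function $x-y$ takes finitely many values on $W\setminus\{0\}$. Let $\delta$ be its maximum, attained at $z$. Dualizing $x\le y+\delta$ gives $x\ge y-\delta$.

Since $y$ is self-dual, there is a vector $z'$ with $\omega(z,z')=1$ and $y(z)+y(z')=0$. Since $x$ is self-dual, $x(z)+x(z')\le0$. As $x(z')\ge y(z')-\delta$, equality holds.

The projections $w\mapsto\omega(w,z')z$ and $w\mapsto\omega(z,w)z'$ therefore decrease neither valuation. So the decomposition $W=Ez\oplus Ez'\oplus\langle z,z'\rangle^\perp$ splits both valuations. Their restrictions to the last summand are self-dual, and we conclude by induction. ∎

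Let $J_v$ be the isometry group of $(V,h)$. It is a form of $\mathrm{Sp}_{2m}$ over $F_v$. Give $J_v(F_v)$ the canonical measure of [Gr]. This is defined by the invariant top differential form that corresponds, under an inner twisting, to a generator on the Chevalley model of $\mathrm{Sp}_{2m}$.

**Proposition 8.** *Isometry classes of local bilattices with a perfect form $h$ correspond bijectively to symplectic types. If $(L,h)$ has type $a$, then*
$$\operatorname{vol}\operatorname{Aut}(L,h)=q^{-n(a)}g(a).$$

*Proof.* By Lemma 7, the type of $(L,h)$ is symplectic and determines $(W,\omega,x,y)$.

**Existence.** Every symplectic type is a sum of multisets of two kinds.

The first kind is $a'+(-a')$, with $a'$ a $\phi$-orbit. Realize $a'$ on a space $U$ as in Proposition 2. Give $U\oplus U^*$ the hyperbolic symplectic form, and give $U^*$ the dual valuations. Define $\theta$ on $U^*$ by (8). Then $\theta^2=\tau$, and (2) holds because $\operatorname{ord}\tau=2\kappa$.

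The second kind is $\{t,\phi t\}$ with $\phi t=-t\neq t$. Take the plane with basis $z,\theta z$ from Proposition 2. In $\mathbb R^2$ we have $t+\phi t=(b,b)$ for some $b\in\mathbb Z$. Set $\omega(z,\theta z)=u\pi^b$, where $u$ is a unit with $\sigma(u)=-u$. Then (8) holds and both valuations are self-dual.

**The integral model.** Self-dual valuations are the points of the Bruhat–Tits building of $\mathrm{Sp}(W)$ [BT]. By Lemma 7, the set $\Omega=\{x,y\}$ lies in an apartment. We use the following facts for this split, simply connected group [Ti, §§3.4.1, 3.5.1, 3.5.2, 3.8.1].

* The pointwise fixer of $\Omega$ is $\mathcal G_\Omega(O_E)$, for a canonical smooth affine model $\mathcal G_\Omega$ with connected fibres.
* Its Lie algebra is obtained from the Chevalley lattice by multiplying the root vector of each root $\alpha$ by $\pi^{\lceil\max(-\alpha(x),-\alpha(y))\rceil}$.
* The reductive quotient of its special fibre has the same maximal torus, and its roots are those $\alpha$ with $\alpha(x)=\alpha(y)\in\mathbb Z$.

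The roots of $\mathrm{Sp}(W)$ are the nonzero weights of $\operatorname{Sym}^2W$. So the exponents in the second fact add up to $n(a)$. By the third fact, the reductive quotient is
$$\prod_{\{t,-t\},\ t\ne-t}\mathrm{GL}(\operatorname{gr}_t)\times\prod_{t=-t}\mathrm{Sp}(\operatorname{gr}_t).\tag{9}$$

By (2) and (8), conjugation by $\theta$ is a semilinear involution of $\mathrm{Sp}(W)$ that preserves the set $\Omega$. Thus $\mathcal G_\Omega$ descends to a smooth $O$-model $\mathcal G$ of $J_v$. It has connected fibres, and $\mathcal G(O)=\operatorname{Aut}(L,h)$.

**Uniqueness.** Two choices $\theta,\theta'$ on $(W,\omega,x,y)$ differ by a cocycle $\theta'\theta^{-1}\in\mathcal G(O_E)$. By (L), they are conjugate under $\mathcal G(O_E)$, as in Proposition 2.

**Volume.** Smoothness and the computation of the Lie algebra give
$$\operatorname{vol}\mathcal G(O)=q^{-n(a)}\,q^{-\dim J_v}|\mathcal G(\mathbb F_q)|=q^{-n(a)}\,q^{-\dim H}|H(\mathbb F_q)|,$$
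where $H$ is the reductive quotient of the special fibre.

The $\mathbb F_q$-structure on (9) is induced by the semilinear maps $\theta:\operatorname{gr}_t\to\operatorname{gr}_{\phi t}$. Two factors that are exchanged give a restriction of scalars from $\mathbb F_{q^2}$. A stable symplectic factor is split. A stable general linear factor is split if $\phi t=t$. It is unitary if $\phi t=-t$, because $\operatorname{gr}_{-t}$ is dual to $\operatorname{gr}_t$.

These are the five groups in the table of §2. Their standard order formulas give $q^{-\dim H}|H(\mathbb F_q)|=g(a)$. ∎

**Proof of Theorem B.** The involution $*\otimes\bar{\ }$ on $B\otimes D^{\rm op}\cong M_2(\mathcal D)$ is positive. Hermitian Morita theory therefore identifies the spaces $(V,h)$ with hermitian spaces of rank $m$ over $\mathcal D$ with its canonical involution, and it respects positivity. Such spaces are classified by their rank at each finite place, and by rank and signatures over $F$ [Sc, Ch. 10].

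Hence there is exactly one positive definite global space $(V,h)$, and its completions contain all the local objects of Proposition 8. By §3.1 and Lemma 3, $\Lambda_m$ is the union of one genus for each family $(a_v)_v$ of balanced symplectic types.

The isometry group $J$ of $(V,h)$ is an inner form of $\mathrm{Sp}_{2m}$. It is compact at infinity and has Tamagawa number one. By the mass formula of Prasad and Gross ([Gr, Theorem 9.9], [GHY, §2]), a genus with stabilizer $\prod_vU_v$ has mass
$$\frac1{2^{md}}\prod_{i=1}^m|\zeta_F(1-2i)|\ \prod_v\frac{(q_v^2)_m}{\operatorname{vol}U_v}.$$
Insert the volumes from Proposition 8 and sum over the families $(a_v)_v$. For $v\nmid p\mathfrak d$, the set $T_v$ is a single point and the local factor is $1$. This proves Theorem B. ∎
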